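\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\stat}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\em Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\large\bf Rational $R$-matrices for the $e_6$ and $e_7$ families of Lie
algebras:\\[0.05in] the Yang-Baxter equation by a degree count}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of MacKay and Taylor that the
rational $R$-matrices of the $e_6$ and $e_7$ series solve the Yang-Baxter
equation. When such an $R$-matrix is written as a polynomial of degree $r$,
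the difference of the two sides of the equation has degree at most $3r-4$ in
the two spectral parameters. For the $e_6$ series $r=2$, and the difference
vanishes on three lines. For the $e_7$ series $r=3$, and it vanishes on six.
The proof uses no Yangian, no representation theory of the tensor cube and no
computer algebra.
\end{abstract}

\section{Introduction}

A rational solution of the Yang-Baxter equation (YBE) is often easy to write
down, because it acts on the tensor square of a module $V$ for a Lie algebra
$\g$, and the square has few components. It is harder to verify, because the
equation lives on the tensor cube. The $e_6$ and $e_7$ series, the second and
third rows of the Freudenthal-Tits magic square, illustrate this well. Their
$R$-matrices were first found case by case (for $e_6$ and $e_7$ themselves see
\cite{OW}), and Westbury \cite{West} noticed that one short formula describes
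each row.

We start from the paper of MacKay and Taylor \cite{MT}, whose main result
(Theorems 4.11 and 5.8 there) is that these formulae solve the YBE. They build
diagram bases for centralizer algebras of dimensions $20$ and $35$, derive
reduction identities for the invariant tensors, and check the remaining
coefficients with the help of Maple. The other established route
\cite{KRS,Drin,Jimbo,Mac,DGZ,DM} goes through Yangians or quantum affine
algebras. One shows that the $R$-matrix intertwines the additional generators,
using the tensor product graph, and obtains the YBE from the universal
$R$-matrix or from the generic irreducibility of a triple tensor product.

Our method needs only the eigenvalues of the Casimir operator on $V\otimes V$,
which the second route also requires. With its denominators cleared, the YBE
asks that a polynomial in two variables vanish. The classical YBE and a parity
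argument make the degree of this polynomial small, and it visibly vanishes on
more lines than that degree permits. We recover both theorems in full, together
with the mixed equation on $V\otimes V\otimes\bar V$
\cite[Corollary 4.12]{MT}. The centralizer bases of \cite{MT} are not needed,
and we do not rederive them.

Counting zeros or poles, with the help of unitarity and crossing, is an old way
of proving the YBE; compare Bazhanov's treatment of the classical series
\cite{Bazh}. Our trace calculations are of the standard kind found in
\cite{Cvit,IK}, and Isaev and Krivonos \cite{IK} have rewritten the known $e_6$
and $e_7$ solutions in terms of the split Casimir operator. What we add is the
degree bound of Lemma 3.1 and the resulting criterion, Proposition 3.3, of which
we know no earlier statement. A different criterion, based on the expansion at
$u=0$, has recently been proved in \cite{SSI}; it constructs an $R$-matrix as a
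power series from a Hamiltonian satisfying Reshetikhin's condition.

Section two sets out the $R$-matrices and the facts we need about $\g$. Section
three contains the degree count. We apply it to the $e_6$ series in section four
and to the $e_7$ series in section five.

\section{The Yang-Baxter equation and the exceptional $R$-matrices}

\subsection{The Yang-Baxter equation}

Let $V=\C^n$, let $\PP$ exchange the factors of $V\otimes V$, and let subscripts
indicate the factors of $V^{\otimes3}$ on which an operator acts. The YBE is
\begin{equation}\label{YBE}
\check R_{12}(u)\check R_{23}(u+v)\check R_{12}(v)
=\check R_{23}(v)\check R_{12}(u+v)\check R_{23}(u).
\end{equation}
If $R(u)$ is $\PP\check R(u)$ times any nonzero scalar function of $u$, then
moving the permutations to the left shows that (\ref{YBE}) is equivalent to the
vanishing of
\begin{equation}\label{F}
F(u,v)=R_{12}(u)R_{13}(u+v)R_{23}(v)-R_{23}(v)R_{13}(u+v)R_{12}(u).
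\end{equation}

\subsection{$R$-matrix spectra for the two series}

Each series is indexed by $m=1,2,4,8$. We write $N=\dim\g$, and $\bar V$ for the
dual of $V$. For the $e_6$ series $n=3m+3$, and
\[
S^2V=W_1\oplus W_3,\qquad \Lambda^2V=W_2,\qquad W_3\cong\bar V,\qquad
V\otimes\bar V=U\oplus\g\oplus\C .
\]
For the $e_7$ series $n=6m+8$, there is an invariant symplectic form on $V$, and
\[
S^2V=W_1\oplus W_3,\qquad \Lambda^2V=W_2\oplus W_4,\qquad
W_3\cong\g,\qquad W_4\cong\C .
\]
These standard decompositions (see \cite{Cvit}) and the following dimensions are
all that we take from the literature.
\[
\begin{array}{c|cccc|cccc}
&\multicolumn{4}{c|}{e_6\mbox{ series}}&\multicolumn{4}{c}{e_7\mbox{ series}}\\
m&1&2&4&8&1&2&4&8\\ \hline
\g&a_2&a_2\times a_2&a_5&e_6&c_3&a_5&d_6&e_7\\
n&6&9&15&27&14&20&32&56\\
N&8&16&35&78&21&35&66&133
\end{array}
\]
The modules $V$, $W_k$, $U$ and $\g$ are irreducible, with one exception. For
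$a_2\times a_2$, where $V=\C^3\otimes\C^3$, each of $W_2$ and $\g$ has two
irreducible halves, which are exchanged by swapping the two copies of $\C^3$.

With $P_k$ the projector onto $W_k$, the $R$-matrices of \cite{West,MT} are
\begin{equation}\label{Rcheck}
\check R(u)=\sum_{k=1}^{r+1}\Big(\prod_{j<k}\frac{a_j+u}{a_j-u}\Big)P_k,
\qquad
(a_1,\dots,a_r)=\begin{cases}(4,\,2m)&(e_6\mbox{ series}),\\
(2,\,m+2,\,2m+2)&(e_7\mbox{ series}).\end{cases}
\end{equation}
Since $\PP=(-1)^{k-1}$ on $W_k$, multiplying $\PP\check R(u)$ by
$\prod_j(u-a_j)$ gives
\begin{equation}\label{R}
R(u)=\sum_{k=1}^{r+1}\ \prod_{j<k}(u+a_j)\prod_{j\ge k}(u-a_j)\,P_k
\;=\;u^r+Cu^{r-1}+\cdots,
\end{equation}
where $C$ acts on $W_k$ by $\sum_{j<k}a_j-\sum_{j\ge k}a_j$. We read off that
$R$ is symmetric, unitary and regular:
\begin{equation}\label{props}
\PP R(u)\PP=R(u),\qquad R(u)R(-u)=\prod_j(a_j^2-u^2),\qquad
R(0)=(-1)^ra_1\cdots a_r\,\PP .
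\end{equation}

\subsection{The split Casimir operator}

Regard $\g$ as a subalgebra of $sl(V)$, and choose a basis with
$\tr(I_aI_b)=(2m+8)\delta_{ab}$. The Casimir operator $\sum_aI_aI_a$ acts on $V$
and $\bar V$ by a scalar $c$. Taking its trace and consulting the table, we find
\begin{equation}\label{c}
nc=(2m+8)N,\qquad
c=\begin{cases}\frac83(n-1)&(e_6\mbox{ series}),\\
n+1&(e_7\mbox{ series}).\end{cases}
\end{equation}
It acts by a scalar $c_W$ on each of the modules $W$ named above. (For
$a_2\times a_2$, this is because the swap preserves the trace form.) The split
Casimir operator $\Omega=\sum_aI_a\otimes I_a$ therefore acts on $W_k$ by
$\omega_k=\frac12c_{W_k}-c$. It commutes with each $I_a\otimes1+1\otimes I_a$,
so that
\begin{equation}\label{inf}
[\Omega_{12},\Omega_{13}+\Omega_{23}]=0 .
\end{equation}
Put $\gamma=\frac12c_\g-c$. Expanding $\sum_a[I_a,[I_a,x]]=c_\g x$ gives
\begin{equation}\label{gamma}
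\sum_aI_axI_a=-\gamma x\qquad(x\in\g).
\end{equation}
We write $\tr_+$ and $\tr_-$ for the traces over $S^2V$ and $\Lambda^2V$.

\stat{Lemma 2.1}: $\quad\tr_\pm\Omega=\pm\frac12nc\quad$ and
$\quad\tr_-\Omega^2=\frac12nc\,(2m+8+\gamma)$.

\pf Use $\tr_\pm X=\frac12(\tr X\pm\tr\PP X)$ and the four traces
\begin{align*}
\tr\Omega&=0,&
\tr\Omega^2&=\textstyle\sum_{a,b}(\tr I_aI_b)^2=(2m+8)nc,\\
\tr\PP\Omega&=\textstyle\sum_a\tr I_aI_a=nc,&
\tr\PP\Omega^2&=\textstyle\sum_{a,b}\tr I_aI_bI_aI_b=-\gamma nc.
\tag*{$\Box$}
\end{align*}

\section{Polynomial $R$-matrices}

In this section $R(u)=u^r+Cu^{r-1}+\cdots$ is any monic polynomial with
coefficients in $\End(V\otimes V)$ such that
\begin{itemize}
\item[(a)] $\PP R(u)\PP=R(u)$;
\item[(b)] $R(u)R(-u)=\rho(u)$ is an even scalar polynomial (necessarily nonzero);
\item[(c)] $[C_{12},C_{13}+C_{23}]=0$.
\end{itemize}
We define $F$ by (\ref{F}). Degree means total degree in $u$ and $v$.

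\stat{Lemma 3.1}: $F$ has degree at most $3r-4$.

\pf Put $w=u+v$ and write $F=A-B$, with
\[
A=R_{12}(u)R_{13}(w)R_{23}(v),\qquad B=R_{23}(v)R_{13}(w)R_{12}(u).
\]
Expand both products. A term in which at least two of the factors contribute
their scalar leading terms is the same in $A$ as in $B$. All other terms have
degree at most $3r-2$, and their contribution to $F$ in that degree is
$(uvw)^{r-1}$ times
\[
v[C_{12},C_{13}]+w[C_{12},C_{23}]+u[C_{13},C_{23}]
=v[C_{12},C_{13}+C_{23}]+u[C_{12}+C_{13},C_{23}].
\]
This vanishes, by (c) and its conjugate under $\PP_{13}$. Thus $\deg F\le3r-3$.

Now let a superscript minus denote the substitution $(u,v)\mapsto(-u,-v)$. By
(b), both $AB^-$ and $BA^-$ equal $\rho(u)\rho(v)\rho(w)$. Subtracting $BB^-$
from each, we obtain
\[
FB^-=BF^- .
\]
Suppose that $F\ne0$ has degree $\ell$, and compare the top homogeneous parts of
the two sides. That of $B$ is the scalar $(uvw)^r$, so $(-1)^{3r}=(-1)^\ell$.
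Hence $\ell\ne3r-3$. \eop

The zeros of $F$, on the other hand, come three lines at a time.

\stat{Lemma 3.2}: if $F$ vanishes on the line $u=s$, then it also vanishes on
the lines $v=s$ and $u+v=s$.

\pf By (a), $\PP_{13}F(u,v)\PP_{13}=-F(v,u)$, which gives the line $v=s$. Next,
multiply $F(s,v)=0$ on the left and on the right by $R_{23}(-v)$, and cancel
$\rho(v)$:
\[
R_{23}(-v)R_{12}(s)R_{13}(s+v)=R_{13}(s+v)R_{12}(s)R_{23}(-v).
\]
Conjugated by $\PP_{23}$, this says that $F(s+v,-v)=0$. \eop

Together these give

\stat{Proposition 3.3}: if $F$ vanishes on the line $u=s$ for $r-1$ distinct
values of $s$, then $F=0$. If $R(0)$ is a multiple of $\PP$, then $s=0$ is such
a value.

\pf Each matrix entry of $F$ has degree at most $3r-4$ and is divisible by
$3r-3$ pairwise non-proportional linear polynomials, so it is zero. The second
assertion is the identity
$\PP_{12}R_{13}(v)R_{23}(v)=R_{23}(v)R_{13}(v)\PP_{12}$. \eop

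For the $R$-matrices (\ref{R}), conditions (a) and (b) and the value $s=0$ are
supplied by (\ref{props}). By (\ref{inf}), condition (c) holds as soon as
$C+\Omega$ is a scalar. It remains to check this and, when $r=3$, to find one
more value of $s$.

\section{The $e_6$ series}

Here $r=2$, and $C$ acts on $W_1,W_2,W_3$ by $-2m-4$, $\,4-2m$, $\,2m+4$.

\stat{Lemma 4.1}:
$(\omega_1,\omega_2,\omega_3)=(\frac{16}3,\,-\frac83,\,-4m-\frac83)$, and hence
$C=\frac43-2m-\Omega$.

\pf Since $W_3\cong\bar V$, we have $\omega_3=-\frac12c=-4m-\frac83$. Both $W_1$
and $W_2$ have dimension $\frac12n(n-1)=\frac3{16}nc$. So Lemma 2.1 reads
$\frac3{16}nc\,\omega_1-\frac12nc=\frac12nc$ and
$\frac3{16}nc\,\omega_2=-\frac12nc$. \eop

\stat{Theorem 4.2}: the $R$-matrix (\ref{Rcheck}) of the $e_6$ series solves the
YBE.

\pf Condition (c) holds by Lemma 4.1. Apply Proposition 3.3 with $r=2$ and
$s=0$. \eop

As in \cite{MT}, the mixed equation follows by crossing. Let $P_U,P_\g,P_\C$ be
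the projectors onto the components of $V\otimes\bar V$.

\stat{Corollary 4.3}: the operator
\[
S(u)=P_U+\frac{u+m+4}{u-m-4}\,P_\g
+\frac{u+m+4}{u-m-4}\,\frac{u+3m}{u-3m}\,P_\C
\]
satisfies $R_{12}(u)S_{13}(u+v)S_{23}(v)=S_{23}(v)S_{13}(u+v)R_{12}(u)$ on
$V\otimes V\otimes\bar V$.

\pf Let $T$ denote transposition in the second factor. Transposing the third
factor in $F(u,y)=0$ gives
\[
R_{12}(u)R^T_{23}(y)R^T_{13}(u+y)=R^T_{13}(u+y)R^T_{23}(y)R_{12}(u).
\]
Put $y=3m-u-v$ and conjugate by $\PP_{12}$. The result is the required equation
with $R(3m-u)^T$ in place of $S(u)$, so it suffices to show that these two are
proportional.

On $V\otimes\bar V=\End V$, the operator $\PP^T$ is $X\mapsto(\tr X)1$, which is
$nP_\C$. The split Casimir operator $\bar\Omega=-\Omega^T$ is
$X\mapsto-\sum_aI_aXI_a$. It acts on $\C$ by $-c$, on $\g$ by $\gamma$, and on
$U$ by some scalar $\omega$. Lemma 4.1 gives $\tr_-\Omega^2=\frac43nc$, so
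$\gamma=\frac83-(2m+8)$ by Lemma 2.1. Then $\tr\bar\Omega=0$ and (\ref{c}) give
\[
(n^2-1-N)\,\omega=c-\gamma N=c+nc-\tfrac83N=\tfrac83(n^2-1-N),
\]
so $\omega=\frac83$. Since $R(u)=u^2+Cu+8m\PP$, we have
\[
R(3m-u)^T=(u-3m)(u-m-\tfrac43-\bar\Omega)+8mnP_\C .
\]
Its eigenvalues on $U$, $\g$ and $\C$ are $(u-3m)(u-m-4)$, $(u-3m)(u+m+4)$ and
$(u+3m)(u+m+4)$. It therefore equals $(u-3m)(u-m-4)S(u)$. \eop

\stat{Remark 4.4}. It is noted in \cite{MT} that the $R$-matrices also make sense
for other values of $m$, in the diagram calculus of \cite{Cvit}. There the
relations among the invariant tensors are imposed as definitions. Section three
applies unchanged, with coordinates in a basis of the diagram algebra in place
of matrix entries, so only (c) needs checking.

Define $\Omega$ by the eigenvalues in Lemma 4.1, that is,
$\Omega=\frac43+4\PP-(4m+8)P_3$. Here $P_3=\bar d\,d$, where
$d:V\otimes V\to\bar V$ and $\bar d:\bar V\to V\otimes V$ are the symmetric cubic
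tensors. Writing $\times$ for the products they define, the equation
$d_{123}(\Omega_{14}+\Omega_{24}+\Omega_{34})=0$ expands to
\[
(m+2)\sum_{3\ \mathrm{pairings}}(x_i\times x_j)\times(x_k\times x_l)
=\sum_{4\ \mathrm{choices\ of}\ l}d(x_i,x_j,x_k)\,x_l .
\]
This is Freudenthal's relation, which together with its conjugate is one of the
defining relations. The two say that $d$ and $\bar d$ intertwine
$\Omega_{13}+\Omega_{23}$ with the same operator on $\bar V\otimes V$. Hence
$(P_3)_{12}$ commutes with $\Omega_{13}+\Omega_{23}$, as does $\PP_{12}$. This
proves (c), and so Theorem 4.2 holds in this setting too.

\section{The $e_7$ series}

Here $r=3$, and $C$ acts on $W_1,\dots,W_4$ by $-3m-6$, $\,-3m-2$, $\,2-m$,
$\,3m+6$. We put $h=2m+2$.

\stat{Lemma 5.1}:
$(\omega_1,\omega_2,\omega_3,\omega_4)=(3,\,-1,\,-2m-5,\,-6m-9)$, and hence
$C=-\frac32h-\Omega$.

\pf Recall that $c=n+1=6m+9$. We have $\omega_4=-c$, $\omega_3=\gamma$,
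$\dim W_1=\frac12nc-N$ and $\dim W_2=\frac12(n-2)c$. We use the three traces of
Lemma 2.1 in turn. First, $\frac12(n-2)c\,\omega_2-c=-\frac12nc$, so
$\omega_2=-1$. Next, $\tr_-\Omega^2=\frac12(n-2)c+c^2=\frac32nc$, so
$\gamma=3-(2m+8)$. Finally, by (\ref{c}),
\[
(\tfrac12nc-N)\,\omega_1=\tfrac12nc-\gamma N=\tfrac32nc-3N,
\]
so $\omega_1=3$. \eop

The second value of $s$ will come from crossing symmetry. For $x\in\End V$ let
$x^t$ be its adjoint under the symplectic form, and on $\End(V\otimes V)$ let $t$
act on the first factor. Then $t$ is an involution, $x^t=-x$ for $x\in\g$, and
$\Omega^t=-\Omega$. Put $K=\PP^t$. Applying $t$ to
$(x\otimes1)\PP=\PP(1\otimes x)$ and to $\PP(x\otimes1)=(1\otimes x)\PP$, and
then replacing $x$ by $x^t$, we obtain
\begin{equation}\label{slide}
K(x\otimes1)=K(1\otimes x^t),\qquad (x\otimes1)K=(1\otimes x^t)K .
\end{equation}
In particular, the action of $\g$ annihilates $K$ on both sides, so $K$ is a
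multiple of $P_4$. As $\tr K=\tr\PP=n$, we have $K=nP_4$.

\stat{Lemma 5.2}: $R(h)$ is a multiple of $K$, and $R(h-u)^t=-R(u)$.

\pf We claim that
\begin{equation}\label{e7form}
R(u)=u(u-h)(u-\tfrac12h-\Omega)+(2m+4)\big((u-h)\PP+uK\big).
\end{equation}
Both sides are monic cubics, and by Lemma 5.1 they have the same coefficient of
$u^2$. They agree at $u=0$ by (\ref{props}). They also agree at $u=h$, where
(\ref{R}) gives
\[
R(h)=(h+2)(h+m+2)\,2h\,P_4=(2m+4)hK .
\]
This proves (\ref{e7form}). Replacing $u$ by $h-u$ and $\Omega$ by $-\Omega$, and
exchanging $\PP$ with $K$, changes the sign of its right-hand side. \eop

\stat{Theorem 5.3}: the $R$-matrix (\ref{Rcheck}) of the $e_7$ series solves the
YBE.

\pf Condition (c) holds by Lemma 5.1. Lemma 5.2 gives $R(h+v)^t=-R(-v)$, so by
(\ref{slide}) and unitarity
\begin{align*}
K_{12}R_{13}(h+v)R_{23}(v)&=-K_{12}R_{23}(-v)R_{23}(v)=-\rho(v)K_{12},\\
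R_{23}(v)R_{13}(h+v)K_{12}&=-R_{23}(v)R_{23}(-v)K_{12}=-\rho(v)K_{12}.
\end{align*}
Since $R(h)$ is a multiple of $K$, it follows that $F(h,v)=0$. Apply
Proposition 3.3 with $r=3$ and $s=0,h$. \eop

\stat{Remark 5.4}. This proof also works in the diagram calculus, for any $m$ at
which the projectors are defined. There the symmetric quartic tensor, with two
indices raised, is $Q=-6P_1+6(m+3)P_3$, and its symmetry gives $Q^t=-Q$. The
operator with the eigenvalues of Lemma 5.1 is $\Omega=\PP-K-\frac13Q$, so again
$\Omega^t=-\Omega$. Consequently $\PP_{12}$ and $K_{12}$ commute with
$\Omega_{13}+\Omega_{23}$, and (c) reduces to
$[Q_{12},\Omega_{13}+\Omega_{23}]=0$. This is the invariance condition for the
quartic tensor, or Brown relation \cite{Cvit}, which is one of the defining
relations. Equation (\ref{e7form}) is a polynomial identity in $m$ on each $P_k$,
and the rest of the proof is unchanged. (At $m=-1$, where $h=0$, one applies
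Proposition 3.3 to the quadratic $R(u)/u$. Its value at $0$ is $2(\PP+K)$, and
the calculations above for $\PP$ and for $K$ both apply.)

\section{Concluding remarks}

The tensor cube entered the proof only through the invariance (\ref{inf}) of the
split Casimir operator and the rules for moving $\PP$ and $K$ past other
operators. Remarks 4.4 and 5.4 show that the relations of Freudenthal and Brown,
on which the reductions of \cite{MT} are built, are needed for the YBE only
because they imply (\ref{inf}). The uniformity noticed by Westbury reflects that
of the Casimir eigenvalues: in both series $a_j=\frac12(\omega_j-\omega_{j+1})$,
as the tensor product graph also predicts \cite{Mac}.

Regularity and crossing provide two of the $r-1$ values required by
Proposition 3.3, which is enough for $r\le3$. For $R$-matrices of higher degree
further values would have to be found, and we make no claim here about the $f_4$
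and $e_8$ series.

\end{document}
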